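\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{introthm}{}
\newcommand{\Tb}{\overline{T}}

\title{Compact hearts of repelling trees as limits of tree substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A repelling tree of a free group automorphism $\sigma$ has a compact heart for each basis of the free group. We prove that the heart is the limit of a tree substitution whenever $\sigma$ is fully irreducible, atoroidal, or a primitive invertible substitution. The same tree substitution produces the limit set, which may be a Cantor set. This was known for primitive parageometric substitutions. The statement is false for arbitrary automorphisms: we give an invertible substitution on six letters with a heart that is not even homeomorphic to the limit of a tree substitution.
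\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A substitutive subshift is self-similar, and one would like to see this self-similarity in a geometric model. The classical models, Rauzy fractals \cite{Rau} and self-induced interval exchanges, exist only for special substitutions.

An invertible substitution is an automorphism $\sigma$ of a free group $F$, and real trees then provide another model. Starting from a train track \cite{BH} for $\sigma^{-1}$, Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL} build a real tree $T$ on which $F$ acts by isometries and $\sigma$ acts by a contracting homothety. Levitt and Lustig \cite{LL} define an equivariant map $Q$ from $\partial F$ to the union of the completion $\Tb$ and the boundary of $T$. With this map, Coulbois, Hilion and Lustig \cite{CHL} attach to each basis $A$ a compact limit set $\Omega_A\subset\Tb$. Its convex hull $K_A$ is the heart. The elements of $A$ act on $K_A$ by partial isometries, and these determine $T$.

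Jullian \cite{Jul} introduced tree substitutions in order to construct the heart from finite data. For the substitutions $1\mapsto12$, $k\mapsto k+1$, $d\mapsto1$, he proved that the image of the subshift under $Q$ is isometric to the limit of an explicit tree substitution. He raised the problem for all automorphisms and pointed to two obstacles: the limit set can be a Cantor set, and Nielsen paths cannot always be removed \cite[\S5]{Jul}. Coulbois \cite{Cou} showed that the limit set of a fully irreducible automorphism is a graph-directed self-similar set and computed its dimension. The closest earlier result is due to Coulbois and Minervino \cite{CM}. They construct a tree substitution, by an algorithm, for every primitive substitution that is a \emph{parageometric} fully irreducible automorphism. In that case the natural pieces of $\Omega_A$ are trees, and two of them share at most one point. They state the expectation that the repelling tree of every fully irreducible substitution admits such a description. We confirm this, and we need neither positivity nor irreducibility.

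In general the convex hulls of the pieces of $\Omega_A$ overlap along arcs and leave gaps. Section~\ref{sec:subst} shows that an overlapping construction can be turned into a tree substitution if its overlaps fall into finitely many types. This hypothesis is an analogue of the finite type condition of Ngai and Wang \cite{NW}, and rewriting overlapping systems is a familiar device in fractal geometry (see for instance \cite{CQ}). Section~\ref{sec:hull} fills the gaps with self-similar arcs and proves the finiteness of overlaps, using the relative hyperbolicity of the mapping torus of $\sigma$. Section~\ref{sec:heart} applies this to the heart. Section~\ref{sec:gen} contains the counterexample. The results that we quote are collected in Section~\ref{sec:prelim}.

\subsection*{Statement of results}

A tree substitution replaces each coloured edge of a finite tree by a finite coloured tree that depends only on the colour. Iterating and rescaling gives an increasing sequence of finite metric trees $X_n$, and the limit is the completion of their union. The descendants of an edge of $X_n$ fill a subtree of the limit, called a tile of level $n$.

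We call $\sigma$ \textbf{untwisted} if a positive power of $\sigma$ has a completely split train track representative, in the sense of Feighn and Handel \cite{FH}, with no linear edge. Linear edges are the free group analogue of Dehn twists. All fully irreducible automorphisms and all atoroidal automorphisms are untwisted.

\begin{introthm}[Theorem \ref{thm:main}]
Let $\sigma$ be an untwisted automorphism, or an invertible substitution under which every letter grows. Let $T$ be any repelling tree of $\sigma$, with homothety $h$, and let $A$ be any basis of $F$. Then $K_A$ is the limit of a tree substitution, with the following properties.
\begin{itemize}
\item The trees $X_n$ embed isometrically in $\Tb$. Each edge of $X_n$ is the image under some $gh^n$, $g\in F$, of an arc that depends only on its colour.
\item For a suitable set of colours, $\Omega_A$ is the intersection over $n$ of the union of the tiles of level $n$ with these colours.
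\end{itemize}
\end{introthm}

For substitutions, the limit set is the image of the one-sided subshift $\Sigma^+$.

\begin{introthm}[Corollary \ref{cor:prim}]
For every primitive invertible substitution on an alphabet $A$, and every repelling tree, $Q(\Sigma^+)=\Omega_A$. Hence $Q(\Sigma^+)$ and its convex hull are constructed by a tree substitution.
\end{introthm}

Both statements come from a criterion that is valid for every automorphism (Theorem~\ref{thm:criterion}). Some hypothesis on $\sigma$ is needed.

\begin{introthm}[Theorem \ref{thm:counter}]
The invertible substitution
\[
a\mapsto aba,\quad b\mapsto ab,\quad c\mapsto c,\quad p\mapsto pc,\quad q\mapsto qcc,\quad t\mapsto tpaqa
\]
has a repelling tree whose heart, for the basis $\{a,b,c,p,q,t\}$, is not homeomorphic to the limit of any tree substitution.
\end{introthm}

\section{Train tracks, real trees and mapping tori}\label{sec:prelim}

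Throughout, $F$ is a free group of finite rank at least two and $\sigma$ is an automorphism of $F$. It is \textbf{fully irreducible} if no positive power preserves the conjugacy class of a proper nontrivial free factor. It is \textbf{atoroidal} if no positive power preserves a nontrivial conjugacy class. It is an \textbf{invertible substitution} if it sends each element of some basis, its alphabet, to a positive word. Such a substitution is \textbf{growing} if $|\sigma^n(a)|\to\infty$ for every letter $a$. Primitive substitutions are growing.

\subsection{Topological representatives}

Let $f:\Gamma\to\Gamma$ be a homotopy equivalence of a finite graph that sends vertices to vertices. We write $f_\#(\rho)$ for the reduced image of a path or circuit $\rho$. A decomposition $\rho=\rho_1\cdots\rho_k$ is a \textbf{splitting} if there is no cancellation in $f^n_\#(\rho_1)\cdots f^n_\#(\rho_k)$ for any $n$. A nontrivial path is a \textbf{Nielsen path} if $f_\#(\rho)=\rho$. It is a periodic Nielsen path if this holds for a power of $f$.

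\begin{thm}[{\cite[\S4]{FH}}]\label{thm:CT}
Every outer automorphism has a positive power represented by a completely split train track map (CT) $f:\Gamma\to\Gamma$. The graph has no vertex of valence one and has an invariant filtration by strata. Certain edge paths are called \textbf{terms}: the edges of the nonzero strata, certain paths in the zero strata, the indivisible Nielsen paths, and the exceptional paths. The following properties hold.
\begin{itemize}
\item[(C1)] The reduced image of a term splits into terms. Every edge path and every circuit has an iterate that splits into terms.
\item[(C2)] Edges of exponential strata grow exponentially. Exceptional paths grow at most linearly. Zero strata are mapped into lower strata.
\item[(C3)] Every other stratum is a single edge $E$. Either $E$ is fixed pointwise, or for one orientation there is a splitting $f(E)=E\cdot u$, where $u$ is a nontrivial loop in lower strata that splits into terms. The edge is \textbf{linear} if $u$ is a Nielsen path.
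\item[(C4)] Periodic Nielsen paths are Nielsen paths. Their endpoints are vertices or lie in fixed edges.
\item[(C5)] Only finitely many terms are neither Nielsen nor exceptional. If there is no linear edge, there are no exceptional paths and only finitely many terms.
\end{itemize}
\end{thm}

The loop $u$ of a linear edge is a periodic conjugacy class carried by a proper invariant subgraph. So atoroidal automorphisms and fully irreducible automorphisms are untwisted. We need the following standard dichotomy.

\begin{lem}\label{lem:dich}
Suppose that
\begin{itemize}
\item[(a)] $f$ is a CT without linear edge and $\rho$ is an edge path or a circuit, or
\item[(b)] $f$ is the map of the rose given by a growing invertible substitution and $\rho$ is any path.
\end{itemize}
Then the length of $f^n_\#(\rho)$ is bounded or grows exponentially.
\end{lem}
\begin{proof}
(a) By (C1) it suffices to treat terms. We induct on the filtration. By (C2) and (C5), the only case to consider is an edge with $f(E)=E\cdot u$. If the iterates of $u$ were bounded, then $u$ would be periodic, because $f_\#$ is injective on loops at a fixed vertex. By (C4), $E$ would then be linear. So $u$ grows exponentially, and so does $E$.

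(b) Pass to a power that at least doubles the length of every positive path. Cut $\rho$ into maximal positive and negative segments. Their number does not increase under $f_\#$. By bounded cancellation there is $C$ such that a segment of length $L$ gives rise to one of length at least $2L-C$. So either some iterate has a segment longer than $C$, and the growth is exponential, or the lengths are bounded.
\end{proof}

\subsection{Repelling trees and the map $Q$}

\begin{defn}
A \textbf{repelling tree} of $\sigma$ is a real tree $T$, not reduced to a point, with a minimal isometric action of $F$ with trivial arc stabilizers, and with a bijective homothety $h$ of ratio $1/\eta<1$ such that $h(gx)=\sigma(g)h(x)$.
\end{defn}

These are the invariant trees of $\sigma^{-1}$ with expansion factor $\eta>1$, as in \cite[\S4]{Jul}. We fix one. Its orbits are dense \cite[Proposition 3.10]{Pau}. Let $o$ be the fixed point of $h$ in the completion $\Tb$.

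The mapping torus $G=F\rtimes\langle h\rangle$, in which $hgh^{-1}=\sigma(g)$, acts on $\Tb$. The \textbf{height} of $gh^n$ is $n$, and this element multiplies distances by $\eta^{-n}$. Composing $\sigma$ with an inner automorphism changes neither $G$ nor the height. A \textbf{direction} at $x$ is a component of $\Tb\setminus\{x\}$. Since arc stabilizers are trivial, $F$ acts freely on the set of directions. We use three known facts.
\begin{itemize}
\item[(T1)] Let $\Gamma$ be a finite graph with fundamental group $F$, and $\pi$ an equivariant map from the vertices of $\widetilde\Gamma$ to $\Tb$. There is $B$ such that $d(\pi v,[\pi u,\pi u'])\le B$ whenever $v\in[u,u']$ \cite[\S3]{GJLL}.
\item[(T2)] The stabilizer in $F$ of a point has finitely many orbits of directions at that point \cite{GL}.
\item[(T3)] There is an equivariant map $Q:\partial F\to\Tb\cup\partial T$ such that, for $x\in\Tb$, we have $Q(\xi)=x$ if and only if some sequence $g_k\to\xi$ in $F$ satisfies $g_ko\to x$ \cite[\S3]{LL}.
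\end{itemize}

For a basis $A$, the \textbf{limit set} $\Omega_A$ is the set of points $Q(\xi)=Q(\xi')\in\Tb$, where $\xi$ and $\xi'$ have different first letters. It is compact and has more than one point. The \textbf{heart} $K_A$ is its convex hull \cite{CHL}.

\begin{lem}\label{lem:acyl}
Let $I,I'$ be arcs in $\Tb$ and $\delta>0$. Only finitely many $g\in F$ are such that $I\cap gI'$ has length at least $\delta$.
\end{lem}
\begin{proof}
Let $B$ be given by (T1) for a Cayley tree and the map $g\mapsto go$. After applying a power of $h^{-1}$ we may assume $\delta>2B+2$. Choose $u,u',v,v'\in F$ such that $uo,u'o$ are within $1$ of the ends of $I$, and $vo,v'o$ are within $1$ of the ends of $I'$.

If $I\cap gI'$ has length at least $\delta$, then $[uo,u'o]$ and $g[vo,v'o]$ overlap in a length greater than $2B$. After possibly exchanging $v$ and $v'$, the arcs $[uo,gvo]$ and $[u'o,gv'o]$ are then more than $2B$ apart. By (T1), the geodesics $[u,gv]$ and $[u',gv']$ of the Cayley tree are disjoint. Hence $[u,u']$ meets $g[v,v']$, which leaves finitely many $g$.
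\end{proof}

\subsection{The mapping torus}

We fix a word length $|\cdot|$ on $G$. The next theorem was stated by Gautero and Lustig. Proofs are given by Ghosh \cite{Gho} and by Dahmani and Li \cite[Theorem 4]{DL}. The atoroidal case is due to Brinkmann \cite{Bri}.

\begin{thm}\label{thm:RH}
The group $G$ is hyperbolic relative to a finite family of subgroups, called \textbf{peripheral}. Each peripheral subgroup $P$ is the mapping torus of a polynomially growing automorphism of a nontrivial finitely generated group $F_P=P\cap F$. The family is empty if $\sigma$ is atoroidal.
\end{thm}

Polynomial growth passes to the inverse and to every representative of the outer class (see \cite{Lev09}). So $|z^nwz^{-n}|$ is bounded by a polynomial in $|n|$ for all $z\in P$ and $w\in F_P$. This has two consequences.
\begin{itemize}
\item[(P1)] \emph{$P$ fixes a point of $\Tb$.} If $z$ has height $k>0$, the translation length of $z^{-n}wz^n$ is $\eta^{kn}$ times that of $w$. So every $w\in F_P$ is elliptic and $F_P$ fixes a point. This point is unique, so $P$ fixes it.
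\item[(P2)] \emph{If $z,z'\in P$ have the same height, then $|z^nz'^{-n}|$ is polynomially bounded.} Indeed, if $z=wz'$, this element is the product of the $z'^jwz'^{-j}$ for $0\le j<n$.
\end{itemize}

\begin{prop}\label{prop:travel}
Let $\Lambda\subset G$ be a finite set of elements of height one, and let $\mathcal N_0\subset F$ be finite. There is $D$ with the following property. Let $(\gamma_n)$ and $(\gamma'_n)$, $0\le n\le m$, be sequences whose steps $\gamma_n^{-1}\gamma_{n+1}$ and $\gamma'^{-1}_n\gamma'_{n+1}$ lie in $\Lambda$. Put $u_n=\gamma_n^{-1}\gamma'_n$ and suppose $u_0,u_m\in\mathcal N_0$. Then every $n$ with $|u_n|>D$ lies in an interval $[n_1,n_2]$ such that $|u_{n_1}|,|u_{n_2}|\le D$, and on which both sequences stay within $D$ of a single left coset of a peripheral subgroup.
\end{prop}
\begin{proof}
Add $\gamma_0h^{-1}$ at the beginning of both sequences and $\gamma_mh$ at the end. All steps now lie in a fixed finite set of elements of height one. Together with a basis of $F$, this set generates $G$. For this generating set the two sequences are geodesics, as the height shows, and they have the same endpoints.

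By \cite[Lemma 8.10 and Proposition 8.13]{Hru}, a geodesic consists of transition points and of deep segments. Each deep segment stays uniformly near one peripheral coset. Each transition point is uniformly near every other geodesic with the same endpoints. If $\gamma_n$ is near some $\gamma'_{n'}$, then comparing heights shows that it is near $\gamma'_n$. So $u_n$ is bounded at transition points, and hence at the ends of each deep segment of $(\gamma_n)$. Peripheral cosets are quasiconvex \cite[Lemma 4.15]{DS}. Therefore $(\gamma'_n)$ stays near the same coset along such a segment.
\end{proof}

\section{Tree substitutions and real trees}\label{sec:subst}

\subsection{Tree substitutions}

\begin{defn}[{\cite[\S2]{Jul}}]
A \textbf{tree substitution} $\tau$ on a finite set of colours assigns to each colour $i$ a finite tree $\tau(i)$, with oriented coloured edges, and an ordered pair of distinct vertices of $\tau(i)$. The path between these vertices is the \textbf{trunk}. One applies $\tau$ to a coloured tree by replacing each edge of colour $i$ with a copy of $\tau(i)$, attached by its two distinguished vertices.
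\end{defn}

A \textbf{realization} of ratio $\eta>1$ is a choice of lengths $\ell_i>0$ for which the trunk of $\tau(i)$ has length $\eta\ell_i$. Jullian's definition has a further axiom about cycles of colours whose trunks are single edges. No such cycle exists when there is a realization.

Given a finite coloured tree $X_0$, let $X_n=\tau^n(X_0)$, where edges of colour $i$ have length $\eta^{-n}\ell_i$. Then $X_n\subset X_{n+1}$. The completion of $\bigcup X_n$ is a compact real tree, the \textbf{limit}. The \textbf{tile} of an edge of $X_n$ is the closure of the union of its descendants. The tiles of level $n$ cover the limit, meet only at vertices of $X_n$, and have diameter $O(\eta^{-n})$. Two tiles of the same colour are related by a similarity that respects their subdivisions.

\begin{lem}\label{lem:branches}
Let $K$ be the limit of a tree substitution and $x\in K$. The components of $K\setminus\{x\}$ fall into finitely many similarity classes.
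\end{lem}
\begin{proof}
Suppose that $x$ is never a vertex. Then it lies in arbitrarily small tiles that can be left through only two points, so there are at most two components.

Suppose that $x$ is a vertex of $X_n$. Finitely many components meet $X_n$. Any other component $C$ has a last level $m$ with $C\cap X_m=\emptyset$. Then $C$ lies in a single tile $Y$ of level $m$, and $x$ is an end of the edge of $Y$. So $C$ is one of the finitely many components of $Y\setminus\{x\}$ that meet $X_{m+1}$. Up to similarity, this list depends only on the colour of $Y$ and on which end is $x$.
\end{proof}

\subsection{Tilings of subtrees of $\Tb$}

A \textbf{marked tile} is a compact subtree of $\Tb$, together with an ordered pair of distinct points of it (its \textbf{ends}) and a subset of it (its \textbf{trace}). Let $K$ be a compact subtree and $\Omega\subset K$. A \textbf{tiling} of $(K,\Omega)$ is a finite family of marked tiles with union $K$, such that two tiles meet at most in a common end, and the trace of each tile is its intersection with $\Omega$. To tile a marked tile $Y$, we take for $\Omega$ its trace, and we require that an end of $Y$ be an end of every tile containing it. If each tile of a tiling is itself tiled, the small tiles form a tiling.

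\begin{defn}
A pair $(K,\Omega)$, with $\Omega$ compact, is \textbf{substitutive} if there is a finite family $\mathcal Y$ of marked tiles such that $(K,\Omega)$ and every member of $\mathcal Y$ are tiled by images of members of $\mathcal Y$ under elements of $G$ of positive height.
\end{defn}

A pair that is substitutive for a positive power of $\sigma$ is substitutive for $\sigma$.

\begin{prop}\label{prop:tiling}
If $(K,\Omega)$ is substitutive, then $K$ is the limit of a tree substitution of ratio $\eta$ with the following properties.
\begin{itemize}
\item[(i)] The $X_n$ are subtrees of $\Tb$. Each edge of $X_n$ is the image under some $gh^n$, $g\in F$, of an arc that depends only on its colour.
\item[(ii)] For some set of colours, $\Omega$ is the intersection over $n$ of the union of the tiles of level $n$ with these colours.
\end{itemize}
\end{prop}
\begin{proof}
Add the tiles of the tiling of $K$ to $\mathcal Y$. Next make all heights equal to one. If $\gamma$ has height $k>1$, write $\gamma Y=(\gamma h^{1-k})(h^{k-1}Y)$, and add to $\mathcal Y$ the tiles $h^jY=h(h^{j-1}Y)$ for $0<j<k$.

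In a tiling, the arcs joining the ends of the tiles form a finite simplicial tree, because the union of the tiles is connected and they meet only at ends. Take $\mathcal Y$ as the set of colours. The tiling of $K$ defines $X_0$, and the tiling of $Y\in\mathcal Y$ defines $\tau(Y)$. Let $\ell_Y$ be the distance between the ends of $Y$. Then $X_n$ is the tree of the $n$-th iterated tiling of $K$, which gives (i). The tiles have diameter $O(\eta^{-n})$, so $\bigcup X_n$ is dense in $K$. For (ii), take the colours with nonempty trace.
\end{proof}

\subsection{Systems with overlaps}

We use graph-directed systems \cite{MW} whose maps lie in $G$. A \textbf{system} consists of finitely many states, finitely many arrows $i\to j$ labelled by elements of $G$ of height one, and a finite set of initial nodes. A \textbf{node} is a pair $\nu=(\gamma,i)$, where $\gamma\in G$ and $i$ is a state. Initial nodes have $\gamma\in F$. The \textbf{children} of $(\gamma,i)$ are the nodes $(\gamma\lambda,j)$ for the arrows $i\to j$ with label $\lambda$. The nodes of \textbf{level} $n$ are the $n$-th descendants of the initial nodes. A \textbf{chain} is a sequence of nodes, each a child of the previous one.

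Along an infinite chain $(\gamma_n,i_n)$ of nodes of levels $n$, the points $\gamma_no$ converge at rate $O(\eta^{-n})$. The limits of the chains starting at initial nodes form a compact set $\Omega$, the \textbf{attractor}. The limits of the chains starting at $(1,i)$ form a compact set $\Omega_i$. We discard the states for which $\Omega_i$ is empty.

Arcs are nondegenerate from now on. A finite family of arcs is \textbf{linked} if the abstract graph formed by the arcs and their endpoints is connected.

\begin{defn}
An \textbf{arc system} is a system with an arc $I_i\subset\Tb$ for each state, and hence an arc $I_\nu=\gamma I_i$ for each node $\nu=(\gamma,i)$, subject to two conditions.
\begin{itemize}
\item The arcs of the initial nodes are linked.
\item The arcs of the children of any node $\nu$ are linked, and $I_\nu$ is a concatenation of some of them.
\end{itemize}
\end{defn}

By induction, the arcs of level $n$ are linked. Their union $U_n$ is a finite tree. Let $V_n$ consist of their endpoints and the branch points of $U_n$. Then $U_n\subset U_{n+1}$ and $V_n\subset V_{n+1}$. Let $K$ be the closure of $\bigcup U_n$. Let $K_\nu$ be the closure of the union of the arcs of the descendants of $\nu$. These are compact trees. The tree $K_\nu$ is the union of the trees of the children of $\nu$, and $K$ is the union of the $K_\nu$ of any given level.

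Two nodes of the same level are \textbf{neighbours} if $K_\nu\cap K_{\nu'}$ contains an arc. The arc system has \textbf{finite type} if $\gamma^{-1}\gamma'$ takes finitely many values as $(\gamma,i),(\gamma',j)$ range over all pairs of neighbours of all levels.

\begin{prop}\label{prop:overlap}
Consider an arc system of finite type. Let $\Omega\subset K$ be compact. Suppose that there are sets $W_i\subset K_{(1,i)}$ such that, for every $n$, the set $\Omega$ agrees outside $V_n$ with the union of the sets $\gamma W_i$ over the nodes $(\gamma,i)$ of level $n$. Then $(K,\Omega)$ is substitutive.
\end{prop}
\begin{proof}
Regard $U_n$ as a simplicial tree with vertex set $V_n$. Each edge lies in an arc of level $n$.

\medskip\noindent\emph{Step 1: a vertex $x$ interior to $I_\nu$ is an endpoint of an arc $I_\nu\cap I_{\nu'}$, for some neighbour $\nu'$.}
If $x$ is not a branch point of $U_n$, it is an endpoint of an arc that overlaps $I_\nu$ near $x$, and we are done. Otherwise, let $d_1,d_2$ be the directions of $I_\nu$ at $x$. A third direction contains an endpoint of an arc of level $n$. Join this endpoint to an endpoint of $I_\nu$ by a sequence of arcs of level $n$ placed end to end. The first arc that ends in $d_1\cup d_2$ starts outside $d_1\cup d_2$. Its intersection with $I_\nu$ is an arc with endpoint $x$.

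\medskip\noindent\emph{Step 2: pieces.}
The components of $K\setminus V_n$ are of two kinds. An \textbf{edge piece} is the set of points of $K$ whose projection to a given edge is interior to that edge. A \textbf{bud} at $v\in V_n$ is a component of $K\setminus\{v\}$ disjoint from $U_n$. For a bud $C$, let $M_n(C)$ be the set of nodes $\nu$ of level $n$ for which $K_\nu$ meets $C$. A \textbf{bouquet} is the union of all the buds at a given vertex with a given value of $M_n$.

The edge pieces and the bouquets are the \textbf{pieces} of level $n$. They form a finite partition of $K\setminus V_n$. The closure of a piece is obtained by adding its one or two boundary vertices.

Each piece of level $n+1$ lies in a piece of level $n$. This is clear except for a bouquet at a vertex $v\in V_n$. Its buds are then buds of level $n$, and $M_n(C)$ is the set of nodes of level $n$ with a child in $M_{n+1}(C)$. So $M_n$ is constant on them.

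\medskip\noindent\emph{Step 3: there is a finite list $\mathcal Z$ such that each piece of level $n$ is the image of a member of $\mathcal Z$ under an element of height $n$.}
Here a piece is considered together with its boundary vertices and the intersection of its closure with $\Omega$.

Consider the edge piece $Z$ of an edge $e\subset I_\nu$, with $\nu=(\gamma,i)$. By Step 1 and finite type, $\gamma^{-1}e$ has finitely many possible values. If $K_{\nu'}$ meets $Z$, it also contains a vertex, and so it contains an arc of $e$. Thus $\nu'$ is a neighbour of $\nu$. Hence $Z$ and $Z\cap\Omega$ are determined by $e$ and the neighbours of $\nu$. This leaves finitely many possibilities for $\gamma^{-1}Z$ and its trace.

Consider a bouquet at $v$ with node set $M$, and choose $\nu=(\gamma,i)\in M$. If $K_{\nu'}$ meets a bud at $v$, it contains an arc from $v$ into this bud, because it also contains $I_{\nu'}\subset U_n$. For the same reason, $K_\nu$ contains an initial arc of some edge at $v$. That edge lies in the arc of a neighbour of $\nu$. So, as above, $\gamma^{-1}v$ has finitely many possible values.

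Now let $d$ be a direction at $v$ that meets $K_\nu$. It meets $U_n$ if and only if it meets the arc of a neighbour of $\nu$. If it does not meet $U_n$, every node of level $n$ whose tree meets $d$ is a neighbour of $\nu$. So the bouquet and its intersection with $\Omega$ are determined by $v$, $M$ and the neighbours of $\nu$. Again there are finitely many possibilities.

\medskip\noindent\emph{Step 4: tiles.}
By Step 3, the diameters of the pieces of level $n$ lie between two positive multiples of $\eta^{-n}$. Hence there is $N\ge1$ such that every bouquet of level $n$ meets $U_{n+N}$. Otherwise its buds would be buds of level $n+N$, and it would be too small.

Let $Z$ be a piece of level $n$, and consider a bouquet of level $n+N$ contained in $Z$, with base vertex $v$. Some edge of level $n+N$ at $v$ has its interior in $Z$. This is clear if $v\in Z$. If $v\notin Z$, then $Z$ is a bouquet at $v$, and it follows from the choice of $N$. Attach each such bouquet to one such edge. The closure of an edge piece of level $n+N$, together with the bouquets attached to it, is a marked tile whose ends are those of the edge. These tiles form a tiling of $\overline Z$, and each boundary vertex of $Z$ is an end of every tile containing it.

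Do this for one occurrence of each member of $\mathcal Z$, and translate back. We obtain a finite family $\mathcal Y$ of marked tiles with two properties. The closure of each member of $\mathcal Z$ is tiled by the images under $h^N$ of some members of $\mathcal Y$. Each member of $\mathcal Y$ is a union of closures of disjoint $F$-translates of members of $\mathcal Z$, which meet only at boundary vertices. The tree $K$ is such a union too. Hence $(K,\Omega)$ and the members of $\mathcal Y$ are tiled by images of members of $\mathcal Y$ under elements of height $N$.
\end{proof}

\section{Construction of convex hulls by tree substitutions}\label{sec:hull}

In this section $\sigma$ is any automorphism with a repelling tree.

\begin{defn}
A \textbf{cycle element} of a system is a conjugate in $G$ of the product of the labels along a closed path of arrows. The system is \textbf{coherent} if any two cycle elements that lie in the same peripheral subgroup have a common positive power.
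\end{defn}

We shall prove that the convex hull of the attractor of a coherent system is the limit of a tree substitution.

\subsection{Self-similar arcs}

An arc is \textbf{Markov} if it belongs to a finite family of arcs, each of which is a concatenation of images of members of the family under elements of positive height. As in Proposition~\ref{prop:tiling}, these heights can be taken equal to one. Images under $G$ of Markov arcs are Markov, and so are concatenations of Markov arcs. A point of $\Tb$ is \textbf{periodic} if it is fixed by an element of positive height.

\begin{lem}\label{lem:markov}
Every arc with periodic endpoints is Markov.
\end{lem}
\begin{proof}
Let $f:\Gamma\to\Gamma$ be a CT for some $\sigma^{-N}$ with $N\ge1$. It may have linear edges. Let $\tilde f$ be the lift with $\tilde fg=\sigma^{-N}(g)\tilde f$. Choose an equivariant map $\pi_0$ from the vertices of $\widetilde\Gamma$ to $\Tb$. The map $h^N\pi_0\tilde f$ is equivariant, so it is at bounded distance from $\pi_0$. Therefore $\pi=\lim h^{Nn}\pi_0\tilde f^n$ exists. It is equivariant and satisfies $\pi\tilde f=h^{-N}\pi$.

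If $[u,v]\cdot[v,u']$ is a splitting, then $\tilde f^nv\in[\tilde f^nu,\tilde f^nu']$ for all $n$. By (T1), $\pi v$ is within $B\eta^{-Nn}$ of $[\pi u,\pi u']$, so it lies on this segment. Thus a splitting of $[u,u']$ expresses $[\pi u,\pi u']$ as a concatenation. Nielsen paths and exceptional paths grow at most linearly, so their two ends have the same image under $\pi$. By (C1) and (C5), the arcs given by the remaining terms are Markov.

Let $\mathcal V$ be the increasing union of the images of the maps $h^{Nn}\pi$. It is invariant under $F$ and $h^{\pm N}$. By (C1), every arc with endpoints in $\mathcal V$ is Markov, and $\mathcal V$ is dense in it. By minimality these arcs cover $T$. So $\mathcal V$ is dense in every arc of $\Tb$.

Let $[x,y]$ be an arc with $x$ periodic. By (T2), some element $z$ fixes both $x$ and the direction of $y$ at $x$, and has height a positive multiple of $N$. Choose $u\in\mathcal V$ in $[x,y]$, distinct from $x$ and close to it. Then $zu\in[x,u]$, and $[x,u]$ is the concatenation of $z[x,u]$ and the Markov arc $[zu,u]$. So $[x,u]$ is Markov. Treat $y$ in the same way.
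\end{proof}

\subsection{The arc system associated with a system}\label{subsec:arcs}

Fix a system whose attractor $\Omega$ has more than one point. An eventually periodic path of arrows defines a periodic point, so periodic points are dense in each $\Omega_i$. Call a state $i$ \textbf{main} if $\Omega_i$ has more than one point. For such a state, choose an arc $I_i$ whose endpoints are periodic points of $\Omega_i$.

For a main state $i$, let $E_i\subset\Omega_i$ be the finite set that contains the endpoints of $I_i$ and, for each arrow $i\to j$ with label $\lambda$, the following points:
\begin{itemize}
\item the endpoints of $\lambda I_j$, if $j$ is main;
\item the point $\lambda\Omega_j$, if $j$ is not main.
\end{itemize}
Define $E\subset\Omega$ in the same way from the initial nodes. All these points are periodic. By Lemma~\ref{lem:markov}, there is a finite family $\mathcal J$ of arcs, each a concatenation of height one images of members of $\mathcal J$, that contains $[x,y]$ for distinct $x,y\in E$, and $h^{-1}[x,y]$ for distinct $x,y\in E_i$.

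We define an arc system. Its states are the main states and the members of $\mathcal J$, which we call \textbf{auxiliary}. The arc of an auxiliary state is that state itself. The arrows are:
\begin{itemize}
\item the original arrows between main states;
\item an arrow $i\to h^{-1}[x,y]$ with label $h$, for distinct $x,y\in E_i$;
\item the arrows between auxiliary states that describe the concatenations in $\mathcal J$.
\end{itemize}
The initial nodes are the original main ones and the nodes $(1,[x,y])$ for distinct $x,y\in E$. The two conditions on arc systems clearly hold. A chain consists of main nodes followed by auxiliary nodes. The arcs of the auxiliary part are nested.

All arcs lie in the convex hull of $\Omega$. Consider a point of $\Omega$ and a chain of the original system that converges to it. Either the chain is main at level $n$, or the point is an endpoint of an arc of level at most $n$, and so lies in $V_n$. It follows that $K$ is the convex hull of $\Omega$, and likewise $\Omega_i\subset K_{(1,i)}$ for main states. It also follows that $\Omega$ satisfies the hypothesis of Proposition~\ref{prop:overlap}, with $W_i=\Omega_i$ for main states and $W_i=\emptyset$ otherwise. It remains to prove finite type.

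\subsection{Finiteness of overlaps}

Near a peripheral subgroup, the chains of a coherent system all follow a single cyclic subgroup.

\begin{lem}\label{lem:straight}
Suppose that the system is coherent. Let $P$ be a peripheral subgroup and $D\ge0$. There are a central element $c$ of $P$, trivial or of positive height, and a finite set $B\subset P$ with the following property. If $(\gamma_n,i_n)_{n_1\le n\le n_2}$ is a chain of main nodes and $\gamma_n=p_nb_n$, with $p_n\in P$ and $|b_n|\le D$, then $p_{n_1}^{-1}p_n\in\langle c\rangle B$ for all $n$.
\end{lem}
\begin{proof}
Consider the finite graph whose vertices are the pairs $(b,i)$ with $|b|\le D$. For each arrow $i\to j$ with label $\lambda$, it has an edge $(b,i)\to(b',j)$ with label $b\lambda b'^{-1}$, provided that this element lies in $P$. Then $p_{n_1}^{-1}p_n$ is the label of a path in this graph. Labels of closed paths are cycle elements in $P$. If there are no closed paths, there are finitely many paths, and we take $c=1$.

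Otherwise let $z\in P$ be a cycle element. For $p\in P$, the cycle elements $z$ and $pzp^{-1}$ have a common power and the same height. So $p$ commutes with a power of $z$. Since $P$ is finitely generated, some power $c$ of $z$ is central.

The free group $F_P$ embeds with finite index in $P/\langle c\rangle$. By coherence, every cycle element of $P$ has finite order in this quotient. So the labels of the closed paths at a given vertex map onto a torsion subsemigroup, which is a subgroup. This subgroup meets $F_P$ trivially and is therefore finite. A path inside a strongly connected component can be closed up by a path of bounded length. Any path runs through each component at most once. Hence the labels of all paths have finitely many images in $P/\langle c\rangle$.
\end{proof}

\begin{prop}\label{prop:ft}
The arc system associated with a coherent system has finite type.
\end{prop}
\begin{proof}
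Let $\nu,\nu'$ be neighbours. Below, ``bounded'' and ``finite set'' mean independently of $\nu,\nu'$.

\medskip\noindent\emph{Step 1: $\nu$ and $\nu'$ have close descendants.}
The arcs of the descendants of $\nu$ form a dense subtree of $K_\nu$. So they cover the interior of every arc of $K_\nu$, and finitely many of them cover any compact part of this interior. The arc of a main node is also the arc of one of its auxiliary children. Hence there is an arc $J$ contained both in the arc of an auxiliary descendant of $\nu$ and in the arc of an auxiliary descendant of $\nu'$.

Let $\ell$ be the least length of a member of $\mathcal J$. For large $m$, some auxiliary descendant $\mu$ of $\nu$ of level $m$ has $I_\mu\subset J$. The arc $I_\mu$ is covered by consecutive arcs of auxiliary descendants of $\nu'$ of level $m$. One of them, $I_{\mu'}$, overlaps it in a length at least $\ell\eta^{-m}/2$.

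Choose chains $(\gamma_n,i_n)$ and $(\gamma'_n,i'_n)$, $0\le n\le m$, from initial nodes through $\nu$ to $\mu$, and through $\nu'$ to $\mu'$. Put $u_n=\gamma_n^{-1}\gamma'_n\in F$. Then $u_0$ is bounded, and $u_m$ is bounded by Lemma~\ref{lem:acyl}. We shall bound every $u_n$.

By Proposition~\ref{prop:travel}, it suffices to do so on an interval $[n_1,n_2]$ where $u_{n_1},u_{n_2}$ are bounded and both chains stay within $D$ of a coset $gP$. Translating everything by $g^{-1}$, we write
\[
\gamma_n=p_nb_n,\qquad \gamma'_n=p'_nb'_n,\qquad p_n,p'_n\in P,\qquad |b_n|,|b'_n|\le D.
\]
The interval has three consecutive parts, possibly empty. Both nodes are main in the first, exactly one is main in the second, and neither is main in the third.

\medskip\noindent\emph{Step 2: both nodes are main.}
By Lemma~\ref{lem:straight}, $\gamma_n=p_{n_1}c^kb$ and $\gamma'_n=p'_{n_1}c^{k'}b'$, with $b,b'$ bounded. Since $c$ is central in $P$,
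\[
u_n=b^{-1}\,c^{k'-k}\,(p_{n_1}^{-1}p'_{n_1})\,b'.
\]
The factor $p_{n_1}^{-1}p'_{n_1}$ is bounded because $u_{n_1}$ is. As $u_n$ has height zero, $c^{k'-k}$ is bounded, and so is $u_n$.

\medskip\noindent\emph{Step 3: both nodes are auxiliary.}
Let $v$ be the point fixed by $P$, given by (P1). Choose $x\ne v$ in $I_\mu\cap I_{\mu'}$, and let $d$ be the direction at $v$ that contains $x$. Whenever $(\gamma_n,i_n)$ is auxiliary, its arc contains $x$. So $\gamma_n^{-1}d$ is a direction at $b_n^{-1}v$ that meets $I_{i_n}$. An arc meets at most two directions at a given point. Hence there is a finite set $\mathcal D$ of directions such that
\begin{equation}\label{eq:dir}
\gamma_n^{-1}d\in\mathcal D\quad\text{whenever the node is auxiliary,}
\end{equation}
and the same holds for the second chain. If both nodes are auxiliary, $u_n$ sends one element of $\mathcal D$ to another. Since $F$ acts freely on directions, $u_n$ is bounded.

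\medskip\noindent\emph{Step 4: exactly one node is main.}
Let $[m_1,m_2]$ be the middle part, and suppose that the first chain is the main one there. By Steps 2 and 3 and the bounds at $n_1$ and $n_2$, the elements $u_{m_1}$ and $u_{m_2}$ are bounded. Put $\delta_n=\gamma_{m_1}^{-1}\gamma_n$ and $\delta'_n=\gamma_{m_1}^{-1}\gamma'_n$, so that $u_n=\delta_n^{-1}\delta'_n$.

By Lemma~\ref{lem:straight}, $\delta_n\in ZB_1$, where $Z=b_{m_1}^{-1}\langle c\rangle b_{m_1}$ and $B_1$ is a finite set. The direction $d_1=\gamma_{m_1}^{-1}d$ lies in $u_{m_1}\mathcal D$, and hence in a finite set. By \eqref{eq:dir}, $\delta'^{-1}_nd_1\in\mathcal D$. So $\delta'_n\in Z'B_2$, where $Z'$ is the stabilizer of $d_1$ in $G$ and $B_2$ is a finite set. The groups $Z$ and $Z'$ come from a finite list. Each meets $F$ trivially, so it is trivial or infinite cyclic.

Suppose that $Z\cap Z'$ is nontrivial. Then it has finite index in both groups, so $\delta_n$ and $\delta'_n$ are within bounded distance of it. They have the same height, so $u_n$ is bounded.

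Suppose that $Z\cap Z'$ is trivial. Then a right coset of $Z$ and a right coset of $Z'$ share at most one element. As $\delta_{m_2}\in ZB_1\cap Z'B_2u_{m_2}^{-1}$, the element $\delta_{m_2}$ is bounded. Its height is $m_2-m_1$. So the interval has bounded length, and $u_n$ is bounded on it.
\end{proof}

Propositions~\ref{prop:overlap} and \ref{prop:ft} give our criterion.

\begin{thm}\label{thm:criterion}
Let $\sigma$ be any automorphism and $T$ a repelling tree of $\sigma$. Let $\Omega$ be the attractor of a coherent system, not reduced to a point, and let $K$ be its convex hull. Then $(K,\Omega)$ is substitutive. If $\sigma$ is atoroidal, this holds for every system.
\end{thm}

\section{Repelling tree and compact heart}\label{sec:heart}

We now present $\Omega_A$ as the attractor of a coherent system.

\subsection{Approximation of the limit set}\label{subsec:cross}

In this subsection we assume that $o=Q(\xi_0)=Q(\xi_1)$ for two distinct points $\xi_0,\xi_1\in\partial F$. For $\xi\in\partial F$, let $\chi(\xi)\in A^{\pm1}$ be its first letter. For $g\in F$, let $\chi(g)$ be the first letter of $g$, unless $g^{-1}$ is a common prefix of $\xi_0$ and $\xi_1$. For these finitely many exceptions, which include $g=1$, put $\chi(g)=\chi(g\xi_0)$. Then $\chi$ is continuous on $F\cup\partial F$, and
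\begin{equation}\label{eq:colour}
\chi(g)\in\{\chi(g\xi_0),\chi(g\xi_1)\}\quad\text{for all } g\in F.
\end{equation}

Let $S$ be a basis of $F$, possibly different from $A$. A triple $(g,s,n)\in F\times S^{\pm1}\times\mathbb N$ is a \textbf{crossing} if $\chi(\sigma^n(g))\ne\chi(\sigma^n(gs))$. Its \textbf{position} is $\sigma^n(g)o$. This point is within $O(\eta^{-n})$ of $\sigma^n(gs)o$.

\begin{lem}\label{lem:cross}
\begin{itemize}
\item[(a)] For all $x\in\Omega_A$ and all $n$, some crossing $(g,s,n)$ has its position within $O(\eta^{-n})$ of $x$.
\item[(b)] Every limit of positions of crossings, with $n\to\infty$, lies in $\Omega_A$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By (T3), there are $u,u'\in F$ with $\chi(u)\ne\chi(u')$ such that $uo$ and $u'o$ are within $\eta^{-n}$ of $x$. In the Cayley tree of $S$, some edge $(g,gs)$ of the geodesic from $\sigma^{-n}(u)$ to $\sigma^{-n}(u')$ gives a crossing. By (T1), $go$ is within $B$ of $h^{-n}[uo,u'o]$. Apply $h^n$.

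(b) We have sequences $u_k,u'_k$ with $\chi(u_k)\neq\chi(u'_k)$ such that $u_ko$ and $u'_ko$ tend to the same point $x$. We may assume that both sequences converge in $F\cup\partial F$. If $u_k\to\xi\in\partial F$, then $Q(\xi)=x$ by (T3). If $u_k$ is eventually equal to $u$, then $x=Q(u\xi_0)=Q(u\xi_1)$, and we use \eqref{eq:colour}. In both cases $x$ has a preimage under $Q$ whose first letter is the eventual value of $\chi(u_k)$. The same holds for $u'_k$, so $x\in\Omega_A$.
\end{proof}

The assumption on $o$ is supplied by the next lemma.

\begin{lem}\label{lem:two}
Identify $F$ with $\pi_1(\Gamma,*)$ for a finite graph $\Gamma$. Suppose that $w\neq1$ and that every $\sigma^n(w)$, $n\geq0$, is a cyclically reduced loop. Then $o$ has two preimages under $Q$ that leave $*$ by different edges.
\end{lem}
\begin{proof}
We have $\sigma^n(w^{\pm1})o=h^n(w^{\pm1}o)\to o$. If these loops have unbounded length, take accumulation points in $\partial F$ of $\sigma^n(w)$ and of $\sigma^n(w^{-1})$, and use (T3). Otherwise $w$ is periodic under $\sigma$. Then $wo=o$, and we take $w^{\pm\infty}$.
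\end{proof}

\begin{cor}\label{cor:suffix}
If $\sigma$ is an invertible substitution with alphabet $A$, then $o\in\Omega_A$. Moreover, $\Omega_A$ is the set of limits of sequences $v_ko$, where $v_k$ is a suffix of $\sigma^{n_k}(a_k)$, with $a_k\in A$ and $n_k\to\infty$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:two} to a letter, and take $S=A$. Then $o\in\Omega_A$, and $\chi(g)$ is the first letter of $g$ for every $g\ne1$. In a crossing we may exchange $g$ and $gs$, and so assume that $s=a^{-1}$ with $a\in A$. The geodesic from $v=\sigma^n(g)$ to $v\sigma^n(a)^{-1}$ must contain $1$, so $v$ is a suffix of $\sigma^n(a)$. Conversely, every nonempty proper suffix gives a crossing. The empty and the full suffixes give the limit $o$. Now apply Lemma~\ref{lem:cross}.
\end{proof}

\subsection{A coherent system for the limit set}

Suppose that $\sigma$ is untwisted or a growing invertible substitution. In the first case, let $f:\Gamma\to\Gamma$ be a CT without linear edge for a power of $\sigma$. In the second case, let $f$ be the map of the rose, and call its oriented edges terms. In both cases there are finitely many terms. For each term we fix a splitting of its reduced image into terms. A splitting of a path into terms then induces one on each of its iterates.

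There is a loop all of whose iterates are cyclically reduced. In the second case, take a letter. In the first case, some term has iterates of unbounded length, because $\sigma$ grows exponentially. One of these iterates contains the same oriented term twice. Take the subpath from the start of the first occurrence to the start of the second.

After replacing this loop by an iterate and $f$ by a power, its base vertex $*$ is fixed. We replace $\sigma$ by the automorphism that $f$ induces on $\pi_1(\Gamma,*)$. Up to an inner automorphism, this is a positive power of the original one, so the replacement is harmless for proving that a pair is substitutive. By Lemma~\ref{lem:two}, Section~\ref{subsec:cross} now applies.

Choose a basis $S$ and an integer $m_0$ such that $f^{m_0}_\#(s)$ splits into terms for every $s\in S$. In the first case any basis works, by (C1). In the second case take the alphabet.

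Let $\tilde f$ be the lift of $f$ that fixes a base vertex $\tilde*$. We let $gh^k$, for $k\ge0$, act on $\widetilde\Gamma$ as $g\tilde f^k$. This is an action of the monoid of elements of nonnegative height.

\begin{lem}\label{lem:fix}
Let $z,z'$ be elements of positive height of a peripheral subgroup $P$. If each has a fixed point in $\widetilde\Gamma$, then they have a common positive power.
\end{lem}
\begin{proof}
Let $x,x'$ be the fixed points. We first show that in the CT case we may take them to be vertices, after passing to powers of $z$ and $z'$.

The conjugacy classes of $F_P$ grow polynomially. By Lemma~\ref{lem:dich} they are periodic under conjugation by $z$. An outer automorphism of a free group of finite rank for which every conjugacy class is periodic has finite order. So a power of $z$ acts on $F_P$ as an inner automorphism, and thus commutes with some $w\in F_P\setminus\{1\}$. This power fixes $x$ and $wx$, so $[x,wx]$ projects to a periodic Nielsen path. By (C4), $x$ is a vertex or lies in an edge that this power fixes pointwise. The same holds for $x'$.

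Now, in both cases, pass to powers so that $z$ and $z'$ have the same height. The reduced image of $[x,x']$ under $z^n$ is $[x,(z^nz'^{-n})x']$, and $z^nz'^{-n}\in F$. By (P2) its length is polynomially bounded. By Lemma~\ref{lem:dich} it is bounded. Hence $z^nz'^{-n}=z^mz'^{-m}$ for some $n>m$, and so $z^{n-m}=z'^{n-m}$.
\end{proof}

To detect crossings we remember a bounded context around each term. This is the collaring device of Anderson and Putnam \cite{AP}.

\begin{prop}\label{prop:windows}
The limit set $\Omega_A$ is the attractor of a coherent system.
\end{prop}
\begin{proof}
Choose representatives of the $F$-orbits of vertices of $\widetilde\Gamma$, one of which is $\tilde*$. Put $\chi(gv)=\chi(g)$ for each representative $v$. Only finitely many edges have ends with different values of $\chi$. Let $Y$ be a finite subtree containing them, and let $R$ be its number of edges.

For $n\ge m_0$, the \textbf{basic path} $\rho(g,s,n)=[\sigma^n(g)\tilde*,\sigma^n(gs)\tilde*]$ comes with a splitting into terms. The \textbf{window} of a term in a basic path consists of that term, its \textbf{centre}, together with the $R$ terms on each side, or all the terms on a side if there are fewer. There are finitely many $F$-orbits of windows. Let $W_i$ be representatives.

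Let $W'$ be the window of a term $\theta$ in $\rho(g,s,n)$. We say that $W'$ \textbf{covers} the windows, in $\rho(g,s,n+1)$, of the terms of $\tilde f_\#(\theta)$. These windows depend only on $W'$, because each term is mapped to at least one term.

Call a window \textbf{initial} if its centre contains an edge of $Y$ and its two ends have different values of $\chi$. If the centre of a window contains an edge of $Y$, then the window contains all the edges of $Y$ that lie on the basic path. In that case the window is initial if and only if the basic path comes from a crossing.

The states of the system are the indices $i$. There is an arrow $i\to j$ with label $hg$ whenever $gW_j$ covers $W_i$, and these arrows are finite in number. The initial nodes are the $(g,i)$ for which $gW_i$ is initial. Thus $(h^ng_n,i_n)_n$ is a chain exactly when each $g_{n+1}W_{i_{n+1}}$ covers $g_nW_{i_n}$.

\medskip\noindent\emph{The attractor contains $\Omega_A$.}
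Let $x\in\Omega_A$ and $n\ge m_0$. Take the crossing $(g,s,n)$ given by Lemma~\ref{lem:cross}(a). Its basic path has an initial window. The terms from which the centre descends in $\rho(g,s,n-j)$, for $0\le j\le n-m_0$, give a chain $(h^jg_j,i_j)$. The last window lies on $\rho(g,s,m_0)$, so $\sigma^{m_0}(g)^{-1}g_{n-m_0}$ lies in a fixed finite set. Therefore $h^{n-m_0}g_{n-m_0}o$ is within $O(\eta^{-n})$ of $\sigma^n(g)o$, and hence of $x$. Letting $n\to\infty$, a diagonal argument gives an infinite chain with limit $x$.

\medskip\noindent\emph{The attractor is contained in $\Omega_A$.}
For each $i$, fix a basic path $\rho(u_i,s_i,k_i)$ in which $W_i$ occurs. Consider an infinite chain $(h^ng_n,i_n)$ from an initial node. For a given $n$, put $i=i_n$ and $g=\sigma^{-k_i}(g_n)u_i$. The window $g_nW_i$ occurs in $\rho(g,s_i,k_i)$. So the initial window of the chain occurs in $\rho(g,s_i,k_i+n)$, and $(g,s_i,k_i+n)$ is a crossing. Its position is $h^ng_n\sigma^{k_i}(u_i)o$, which is within $O(\eta^{-n})$ of $h^ng_no$. By Lemma~\ref{lem:cross}(b), the limit of the chain lies in $\Omega_A$.

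\medskip\noindent\emph{The system is coherent.}
Let $z$ be the product of the labels along a closed path at $i$. The centre $\theta$ of $W_i$ is then a term of its own reduced image under $z$. By (C2) and (C5), $\theta$ is an edge or a Nielsen path. If it is an edge, $z$ maps a subinterval of $\theta$ onto $\theta$. If it is a Nielsen path, $z$ fixes its ends. In both cases $z$ has a fixed point in $\widetilde\Gamma$.

If $y,y'$ have nonnegative height and $yy'$ fixes $x$, then $y'y$ fixes $y'x$. So, among elements of positive height, having a fixed point is invariant under conjugation by $F$ and by $h^{\pm1}$. Thus every cycle element has a fixed point, and Lemma~\ref{lem:fix} applies.
\end{proof}

\subsection{The heart is the limit of a tree substitution}

\begin{thm}\label{thm:main}
Let $\sigma$ be an untwisted automorphism or a growing invertible substitution. For every repelling tree of $\sigma$ and every basis $A$, the pair $(K_A,\Omega_A)$ is substitutive. Hence $K_A$ is the limit of a tree substitution of ratio $\eta$ with properties (i) and (ii) of Proposition~\ref{prop:tiling}. In particular, this holds for all fully irreducible automorphisms and all atoroidal automorphisms.
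\end{thm}
\begin{proof}
By Proposition~\ref{prop:windows} and Theorem~\ref{thm:criterion}, the pair is substitutive for a positive power of $\sigma$. It is therefore substitutive for $\sigma$, and Proposition~\ref{prop:tiling} applies.
\end{proof}

For a primitive substitution, let $\Sigma^+\subset\partial F$ be the set of infinite words all of whose factors occur in iterates of letters.

\begin{cor}\label{cor:prim}
Let $\sigma$ be a primitive invertible substitution with alphabet $A$. For every repelling tree, $Q(\Sigma^+)=\Omega_A$. So the convex hull of $Q(\Sigma^+)$ is the limit of a tree substitution, and $Q(\Sigma^+)$ is recovered as in Proposition~\ref{prop:tiling}(ii).
\end{cor}
\begin{proof}
Let $x=\lim v_ko$ be as in Corollary~\ref{cor:suffix}. Choose letters $b_k$ such that $a_kb_k$ occurs in an iterate of a letter. The words $v_k\sigma^{n_k}(b_k)$ accumulate on some $\xi\in\Sigma^+$, and $v_k\sigma^{n_k}(b_k)o\to x$. By (T3), $x=Q(\xi)$.

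Conversely, every $\xi\in\Sigma^+$ is a limit of suffixes $v_k$ of words $\sigma^{n_k}(a_k)$. Write $v_k=w_0\sigma(w_1)\cdots\sigma^{n_k-1}(w_{n_k-1})$, where each $w_j$ is a suffix of the image of a letter. Pass to a subsequence along which each $w_j$ is eventually constant. Then $v_ko$ converges. Its limit is $Q(\xi)$ by (T3), and it lies in $\Omega_A$ by Corollary~\ref{cor:suffix}.
\end{proof}

\section{Generalization}\label{sec:gen}

It is natural to ask whether Theorem~\ref{thm:main} holds for every automorphism. It does not. Two linear edges that twist around the same loop at different speeds can force the heart to record an unbounded integer.

\begin{thm}\label{thm:counter}
Let $A=\{a,b,c,p,q,t\}$, and let $\sigma$ be the invertible substitution
\[
a\mapsto aba,\quad b\mapsto ab,\quad c\mapsto c,\quad p\mapsto pc,\quad q\mapsto qcc,\quad t\mapsto tpaqa .
\]
There is a repelling tree of $\sigma$ for which the components of $K_A\setminus\{o\}$ have infinitely many homeomorphism types. Hence $K_A$ is not homeomorphic to the limit of any tree substitution.
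\end{thm}
\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem:branches}.

\medskip\noindent\emph{A tree for $F_0=\langle a,b\rangle$.}
Put $e=b^{-1}$. Then $\sigma^{-1}(a)=ea$ and $\sigma^{-1}(e)=eea$, which is a train track map on the rose. Let $\varphi$ be the golden ratio and $\eta=\varphi^2$. Give $a$ length $1$ and $e$ length $\varphi$, and let $\ell$ be the resulting length on $F_0$. The construction of \cite{GJLL} gives a repelling tree $T_0$ for $\sigma|_{F_0}$, with
\[
d(o,go)=\lim_{n\to\infty}\eta^{-n}\ell(\sigma^{-n}(g)).
\]
We need two facts about it.

First, every nonempty positive word in $a,b$ moves $o$. Indeed, the homomorphism $\vartheta:F_0\to\mathbb R$ with $\vartheta(a)=1$ and $\vartheta(b)=-\varphi$ satisfies $\vartheta\circ\sigma^{-1}=\eta\vartheta$ and $|\vartheta|\le\ell$. So $d(o,go)\ge|\vartheta(g)|$, and $\varphi$ is irrational.

Second, the points $h^k(ao)$, $k\ge0$, lie on $[o,ao]$ and tend monotonically to $o$. Indeed, $\kappa=a^{-1}b^{-1}ab$ is fixed by $\sigma$, so it fixes $o$. Since $a^{-1}ea=\kappa e$, we get $d(ao,eao)=d(o,eo)=\varphi$. Also $d(o,ao)=1$ and $d(o,eao)=1+\varphi$. So $ao$ lies between $o$ and $eao=h^{-1}(ao)$.

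\medskip\noindent\emph{A tree for $F$.}
We use graphs of actions \cite{Lev94}. Let $F'=\langle c,p,q\rangle$ and $F_1=F_0*F'$. Glue copies $gT_0$, indexed by $gF_0\in F_1/F_0$, so that $F'$ fixes $o$. This gives an $F_1$-tree $T_1$ in which two distinct copies share at most one point. The homothety extends to $T_1$ by $h(gx)=\sigma(g)h(x)$.

Let $w=paqa$ and
\[
x_*=\lim_{n\to\infty}w\,\sigma(w)\cdots\sigma^n(w)\,o\in\overline{T_1}.
\]
Then $x_*=w\,h(x_*)$. Glue copies $g\overline{T_1}$, indexed by $gF_1\in F/F_1$, by identifying $gtx_*$ with $go$. Since $\sigma(t)h(x_*)=tx_*$, the homothety extends again. Let $T$ be the minimal subtree of the resulting $F$-tree. It is invariant under $h$ and contains $T_1$. An element that fixes an arc fixes a subarc of some copy of $T_0$, so it preserves this copy and is trivial. Thus $T$ is a repelling tree of $\sigma$.

\medskip\noindent\emph{The branches at $o$.}
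Let $m=2r$ with $r\ge1$. Let $d_m$ be the direction at $o$ that contains $c^mao$. We compute $\Omega_A\cap d_m$ with Corollary~\ref{cor:suffix}.

Let $v$ be a positive word in $F_1$. If $v\in F'$, then $vo=o$. Otherwise, by the first fact above, $[o,vo]$ begins in the copy $uT_0$, where $u$ is the longest prefix of $v$ in $F'$. So $vo\in d_m$ forces $u=c^m$. The suffixes of the iterates of $a,b,c,p,q$ therefore contribute nothing. Nor do the full words $\sigma^n(t)$, because $\sigma^n(t)o\to o$.

It remains to consider the suffixes of $w\,\sigma(w)\cdots\sigma^{n-1}(w)$, where
\[
\sigma^k(w)=p\,c^k\,\sigma^k(a)\,q\,c^{2k}\,\sigma^k(a).
\]
The prefix $c^m$ can be the end of a block $c^k$, if $k\ge m$, or the end of a block $c^{2k}$, if $k\ge r$. Sequences of such suffixes with $k\to\infty$ give the limit $o$. Keeping $k$ fixed and letting $n\to\infty$, we obtain
\[
\Omega_A\cap d_m=\{c^mh^k(y):k\ge 2r\}\cup\{c^mh^k(y'):k\ge r\},
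\qquad y=aqa\,h(x_*),\quad y'=a\,h(x_*).
\]
The arcs $[o,y]$ and $[o,y']$ both leave $T_0$ at $ao$. They continue in the distinct copies $aqT_0$ and $apcT_0$.

Since $o\in\Omega_A$, the set $K_A\cap d_m$ is a component of $K_A\setminus\{o\}$. It is the union of the arcs from $o$ to the points listed above, with $o$ removed. By the second fact, it is a comb. Its stem passes through the points $z_k=c^mh^k(ao)$ for $k\ge r$, and ends at $z_r$. One tooth is attached at $z_k$ for $r\le k<2r$, and two teeth are attached at $z_k$ for $k\ge2r$. This comb has exactly $r-1$ points of valence three. Different values of $r$ therefore give non-homeomorphic components.
\end{proof}

Thus neither ``untwisted'' nor ``growing'' can be dropped from Theorem~\ref{thm:main}. We do not determine which of the remaining automorphisms satisfy its conclusion. Our proof is also an existence proof: unlike \cite{Jul} and \cite{CM}, it provides no explicit rule or algorithm, and we do not claim that the tiles correspond to cylinders of the subshift.

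\end{document}
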